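\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}

\title{1-D Isentropic Euler flows: Uniqueness and Universality of Self-similar Vacuum Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional isentropic Euler system for a gas that initially fills $x>0$, with velocity $u_+x^{1-\lambda}$ and sound speed $c_+x^{1-\lambda}$. Jenssen constructed self-similar solutions of this problem and left their uniqueness open. For every adiabatic exponent $\gamma>1$ and every $0<\lambda<1$ we prove:
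\begin{itemize}
\item there is exactly one self-similar entropy solution, and it contains a shock precisely when $\Ma=u_+/c_+$ lies below an explicit threshold;
\item this solution is unique among entropy solutions that are not assumed to be self-similar, unconditionally when it is shock-free, and under a trace hypothesis otherwise;
\item in the shock-free range it is the small-time limit of every entropy solution whose data have the same leading behavior at $x=0$.
\end{itemize}
For such data with $|\Ma|<\frac2{\gamma-1}$ and a natural regularity, we also show that the interface accelerates at once and carries a physical singularity. For these data this confirms a conjecture of Liu--Yang and Jang--Masmoudi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Along an accelerating vacuum interface, the square of the sound speed is expected to vanish linearly \cite{liu}. This behavior is called a physical singularity. If the initial sound speed vanishes with a different H\"older exponent, the flow has been conjectured to switch to a physical singularity instantaneously \cite{ly,jm}.

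Jenssen \cite{j} examined this question for power-law data. For $1<\gamma<3$ he proved that a global self-similar solution exists for every initial Mach number, and he outlined the case $\gamma\ge3$. If the gas moves fast enough toward the vacuum, his solution contains a shock born at the interface. The shock is found by intersecting a trajectory with a Hugoniot locus. Uniqueness of the intersection, and hence of the self-similar solution, remained open.

We settle that question for all $\gamma>1$ and then remove the assumption of self-similarity, first from the solution and then from the data. The difficulty is that the velocity gradient is in general of order $-1/t$, so that Gronwall's inequality alone does not give uniqueness.

Section \ref{setup} fixes the setting and Section \ref{results} states the results. Sections \ref{odes}--\ref{jump} construct the self-similar solutions. Section \ref{energy} derives a relative energy inequality, which is used in Section \ref{unique} to prove uniqueness. General data are treated in Section \ref{general}.

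\section{Self-similar Euler flows}\label{setup}
We consider
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=\rho^\gamma/\gamma,\quad\gamma>1,
\end{equation}
where the constant in the pressure law has been fixed by scaling $\rho$. Write $U=(\rho,\rho u)$, $\ell=\frac2{\gamma-1}$ and $\beta=\frac{\ell+1}2$. The sound speed is $c=\rho^{1/\ell}$. The Riemann invariants $r=u+\ell c$ and $s=u-\ell c$ travel with speeds $u+c$ and $u-c$. With $v=1/\rho$, the specific internal energy is $e(v)=pv/(\gamma-1)$, and $e'=-p$. We put
\[e(v|\tilde v)=e(v)-e(\tilde v)-e'(\tilde v)(v-\tilde v)\ge0.\]

\subsection{Self-similar flows}
Fix $0<\lambda<1$ and set
\[\alpha=1-\lambda,\quad a=\tfrac1\lambda,\quad\delta=a-1,\quad\nu=\tfrac1\delta,\quad
\kappa=a+\ell\delta,\quad b=\kappa+\delta,\quad n=\kappa+2\delta.\]
The power-law data are
\begin{equation}\label{data}
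\rho_0=0\quad(x<0),\qquad u_0=u_+x^\alpha,\quad c_0=c_+x^\alpha\quad(x>0),
\end{equation}
with $c_+>0$ and $\Ma=u_+/c_+\in\RR$. A flow is \emph{self-similar} if $u$ and $c$ equal $t^\delta$ times functions of $\xi=x/t^a$. These functions form its \emph{profile} and are again denoted $u,c$. Mass, momentum and energy then scale like $t^\kappa$, $t^b$ and $t^n$.

\subsection{Entropy solutions}
We use the notion of \cite{lpt,lps}. For $\Phi:\RR\to\RR$ let
\[(\eta_\Phi,f_\Phi)=\rho\int_{-1}^1(1,\,u+cy)\,\Phi(u+\ell cy)\,(1-y^2)^{\beta-1}\,dy .\]
\begin{definition}
An \emph{entropy solution} on $[0,t_*)$, $0<t_*\le\infty$, is a measurable $U$ with $\rho\ge0$ such that:
\begin{itemize}
\item $|u|+c\le C(1+|x|)$ on each compact time interval, where $u:=0$ in the vacuum;
\item for every convex $\Phi$, $\partial_t\eta_\Phi+\partial_xf_\Phi\le0$ in the sense of distributions on $[0,t_*)\times\RR$, with initial value $\eta_\Phi(U_0)$.
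\end{itemize}
It \emph{has left traces} if, for every Lipschitz curve $x=h(t)$, the function $U(t,\cdot)$ has an essential left limit at $h(t)$ for a.e.\ $t$.
\end{definition}
Affine $\Phi$ give \eqref{euler}, and $\Phi(k)=k^2$ gives the energy inequality. Solutions that are locally of bounded variation have left traces. Bounded data admit a bounded global entropy solution. Moreover, a locally uniformly bounded sequence of entropy solutions has a subsequence converging in $L^1_{\rm loc}$ \cite{lpt,lps}.

\section{Main results}\label{results}
We say that an interface $x=x_v(t)$ carries a \emph{physical singularity} if $(c^2)_x$ has a finite positive limit as $x\downarrow x_v(t)$.

\subsection{Power-law data}
The inequality $2\nu+\ell<1$ holds exactly when $\gamma>3$ and $\lambda<\frac{\gamma-3}{3\gamma-5}$. In that case let $z^\circ$ be the smallest zero in $(1,\infty)$ of
\begin{equation}\label{Tcirc}
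T^\circ(z)={}_2F_1\big(-\nu,-\nu-\ell;\tfrac{1-\ell}2-\nu;\tfrac{1-z}2\big).
\end{equation}
Its existence is proved in Lemma \ref{far}. Define
\[\Ma_{cr}=-\ell\quad\text{if }2\nu+\ell\ge1,\qquad\Ma_{cr}=-\ell z^\circ\quad\text{if }2\nu+\ell<1.\]

\begin{theorem}\label{thm1}
Let $\gamma>1$ and $0<\lambda<1$. The problem \eqref{euler}, \eqref{data} has exactly one self-similar entropy solution $\bar U$.
\begin{itemize}
\item[(a)] For $\Ma\ge\ell$ it is continuous and the interface stays at $x=0$. For $t>0$ and $x\downarrow0$, one has $c\asymp x^{1+\nu/\ell}$ if $\Ma>\ell$, and $c\asymp x$ if $\Ma=\ell$.
\item[(b)] For $\Ma_{cr}\le\Ma<\ell$ it is continuous, with a physical singularity along an interface $x=\xi_vt^a$, where $\xi_v<0$.
\item[(c)] For $\Ma<\Ma_{cr}$ it has an interface as in (b) and exactly one shock. This is a 2-shock along $x=\xi_st^a$, where $\xi_s>\xi_v$, and $\xi_s<0$ if $\gamma\le3$.
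\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma>1$, $0<\lambda<1$, and let $U$ be any entropy solution of \eqref{euler}, \eqref{data} on $[0,t_*)$.
\begin{itemize}
\item[(i)] If $\Ma\ge\Ma_{cr}$, then $U=\bar U$.
\item[(ii)] If $\Ma<\Ma_{cr}$ and $U$ has left traces, then $U=\bar U$.
\end{itemize}
\end{theorem}

\subsection{General data}
\begin{theorem}\label{thm3}
Let $\gamma>1$ and $0<\lambda<1$. Let $U$ be any entropy solution with bounded data such that $\rho_0=0$ for $x<0$, and
\[x^{-\alpha}u_0\to u_+,\qquad x^{-\alpha}c_0\to c_+>0\qquad\text{as }x\downarrow0.\]
\begin{itemize}
\item[(i)] If $\Ma\ge\Ma_{cr}$, then the rescaled flows $\eps^{-\delta}(u,c)(\eps t,\eps^ax)$ converge to $\bar U$ as $\eps\downarrow0$, in the sense that density and momentum converge in $L^1_{\rm loc}$.
\item[(ii)] Suppose that $|\Ma|<\ell$, that the data are smooth for small $x>0$, and that
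\begin{equation}\label{conormal}
(x\partial_x)^i(x^{-\alpha}u_0,\,x^{-\alpha}c_0)\to0\quad\text{as }x\downarrow0,\quad\text{for all }i\ge1.
\end{equation}
Then there are $t_1,x_1>0$ such that, on $\{0<t<t_1,\ x<x_1\}$, $U$ is continuous and uniquely determined by its data. Its vacuum region there is $\{x\le x_v(t)\}$, where $x_v$ is smooth for $t>0$ and
\[\ddot x_v(t)\sim a\delta\xi_vt^{a-2}\quad(t\downarrow0),\qquad
\lim_{x\downarrow x_v(t)}(c^2)_x=-(\gamma-1)\ddot x_v(t)>0 .\]
\end{itemize}
\end{theorem}
After a Galilean transformation, any velocity that is smooth up to $x=0$ satisfies \eqref{conormal} with $u_+=0$. Thus, for smooth $u_0$ and $c_0=x^\alpha\times(\text{smooth and positive})$, \emph{every} entropy solution develops a physical singularity immediately.

\begin{remark}
We have not been able to remove the trace hypothesis from Theorem \ref{thm2}(ii). It is automatically satisfied by self-similar solutions, so Theorem \ref{thm1} is unconditional. Theorem \ref{thm3} does not cover the range with a shock, and we do not consider $\lambda<0$.
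\end{remark}

\subsection{Physical interpretation}
Two solutions with the same data can differ only in a region $|x|\lesssim t^a$, which holds energy of order $t^n$. Compression can amplify their difference, but we show that it does so more slowly than $t^n$. A difference that is present at one time would therefore exceed the available energy at sufficiently early times. If there is a shock, its displacement can also feed the difference. We account for this by a potential energy that is minimal at the self-similar shock position.

\subsection{Connections to other works}
The three regimes of Theorem \ref{thm1}, the value $\frac{\gamma-3}{3\gamma-5}$, and the idea of locating the shock by an intersection are due to Jenssen \cite{j}. He also noted that the threshold depends on $\lambda$ for some $\gamma>3$, without computing it. We include a short construction because it covers all $\gamma$ and gives the estimates needed for uniqueness.

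The flow with $\Ma=-\ell$ and $1<\gamma<3$ is the continuation used in the waiting time solutions of Jang, Liu and Masmoudi \cite{jlm1}. By Theorem \ref{thm2} it is their only entropy continuation. The continuation of non-self-similar versions of these solutions is raised as a question in \cite{jlm2}. Theorem \ref{thm3}(i) applies at this Mach number, while (ii) does not.

The hodograph transformation and the formulas of Poisson and Riemann are classical \cite{cf}. The relative energy method goes back to Dafermos and DiPerna \cite{da,dp}; see \cite{gjw,lxz} for versions with vacuum. The use of the mass coordinate for weak solutions follows Wagner \cite{w}. The idea of letting the reference shock follow the competing solution comes from DiPerna \cite{dp} and Leger--Vasseur \cite{lv}.

Our trace hypothesis is a one-sided form of the strong trace property of \cite{lv}, which is standard in that theory and remains open in general \cite{kmov}. Weaker trace theorems are known for $\gamma=3$ \cite{g} and for strictly hyperbolic, genuinely nonlinear $2\times2$ systems \cite{t}. We do not use them.

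\section{Similarity ODEs and outline}\label{odes}
\subsection{Similarity ODEs}
For a profile set $q=a\xi-u$, $Q=q/c$ and $z=-u/(\ell c)$. The Euler system becomes $(q-c)r'=\delta r$, $(q+c)s'=\delta s$, that is,
\begin{equation}\label{ode}
r'=\ell\delta\,\frac{1-z}{Q-1},\qquad s'=-\ell\delta\,\frac{1+z}{Q+1}.
\end{equation}
In the variables of \cite{j}, $z=-V/(\ell C)$ and $Q=-(1+V)/C$. In this section and the next, a dot on a function of $z$ means $d/dz$.

\begin{lemma}\label{linear}
Let $T>0$ solve
\begin{equation}\label{geg}
(1-z^2)\ddot T+(2\nu+\ell-1)z\dot T-\nu(\nu+\ell)T=0
\end{equation}
on an interval not containing $\pm1$, and define
\begin{equation}\label{param}
\ell c=T^{-\delta},\quad u=-z\ell c,\quad Q=z+\delta(1-z^2)\dot T/T,\quad a\xi=u+Qc .
\end{equation}
Then
\begin{equation}\label{ric}
(1-z^2)\dot Q=\nu(1-Q^2)+(\ell+1)(1-zQ),\qquad\dot\xi=\nu c\,\frac{1-Q^2}{1-z^2},
\end{equation}
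and \eqref{param} solves \eqref{ode} wherever $Q^2\ne1$.
\end{lemma}
\begin{proof}
The first equation in \eqref{ric} is the Riccati form of \eqref{geg}. From \eqref{param},
\[\dot c=-c\,\frac{Q-z}{1-z^2},\qquad\dot r=-\ell c\,\frac{Q+1}{1+z},\qquad\dot s=\ell c\,\frac{Q-1}{1-z}.\]
Differentiating $a\xi=u+Qc$ now gives $\dot\xi$. Dividing $\dot r$ and $\dot s$ by $\dot\xi$ gives \eqref{ode}.
\end{proof}
Multiplying $T$ by a positive constant multiplies $(\xi,u,c)$ by a common factor. The Frobenius exponents of \eqref{geg} at $z=1$ are $0$ and $\nu+\beta$. Hence every solution has a finite limit there, and $(z-1)\dot T\to0$. At infinity the solutions grow like $|z|^\nu$ or $|z|^{\nu+\ell}$.

\subsection{Hodograph form}
Regarding $t$ and $x$ as functions of $(r,s)$ turns \eqref{euler} into
\begin{equation}\label{epd}
x_r=(u-c)t_r,\qquad x_s=(u+c)t_s,\qquad t_{rs}=\beta\,\frac{t_r-t_s}{r-s}.
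\end{equation}
The last equation is the compatibility condition for the first two. Suppose $t_r,t_s<0$. Along a level curve of $t$ we have $dx=2c\,t_s\,ds$, so $x$ is strictly monotone. The map can therefore be inverted, and the resulting flow satisfies
\begin{equation}\label{inv}
r_x=-\frac1{2c\,t_r},\qquad s_x=\frac1{2c\,t_s}.
\end{equation}
The function $t=(\ell c)^\nu T(z)$ solves \eqref{epd} exactly when $T$ solves \eqref{geg}, and the corresponding flow is \eqref{param}.

\subsection{Outline of construction}
We build an inner flow next to the vacuum and an outer flow attaining the data. For $\Ma\ge\ell$ the outer flow reaches the vacuum by itself. For $\Ma_{cr}\le\Ma<\ell$ the two flows meet at $(z,Q)=(1,1)$. Otherwise they are joined by a shock. We keep track of the compression rate $-tu_x$ by means of
\[\theta_0=\frac{\ell\delta}{\ell+1},\qquad
\theta_1=\begin{cases}\ell\delta/2,&\ell\ge1,\\ \ell\delta,&\ell<1.\end{cases}\]
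Note that $\theta_0\le\theta_1$ and
\begin{equation}\label{margin}
\max(2,\gamma-1)\,\theta_1\le\max(\ell,2)\,\delta<1+(\ell+3)\delta=n.
\end{equation}

\section{The inner and outer flows}
\subsection{The inner flow}
Let $d\pi$ be the probability measure on $(0,1)$ proportional to $(y(1-y))^{\beta-1}dy$. Poisson's formula
\begin{equation}\label{poisson}
t(r,s)=\int_0^1\tau(k)\,d\pi(y),\qquad k=-(1-y)r-ys,\qquad s\le r\le0,
\end{equation}
gives a solution of the last equation in \eqref{epd}.

\begin{lemma}\label{inner}
Let $K>0$, and let $\tau$ be smooth for small $k>0$, with $\tau^{(i)}=(Kk^\nu)^{(i)}+o(k^{\nu-i})$ as $k\downarrow0$ for $i=0,1,2$. For small $t$, \eqref{poisson} defines a flow between a vacuum interface $x=x_v(t)$ and a 2-characteristic $r=0$, both issuing from the origin. The flow is continuous, is locally Lipschitz off the interface, and satisfies
\[\dot x_v=-\tau^{-1}(t),\qquad\lim_{x\downarrow x_v}(c^2)_x=-(\gamma-1)\ddot x_v>0,\qquad tu_x\ge-\theta_0 .\]
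If $\tau=Kk^\nu$, this holds for all $t>0$.
\end{lemma}
\begin{proof}
For small $|s|$, both $-t_r=\int(1-y)\tau'\,d\pi$ and $-t_s=\int y\tau'\,d\pi$ are bounded below by a positive multiple of $|s|^{\nu-1}$. Since $t$ is continuous and monotone in each variable, integration of \eqref{epd} gives a function $x$ that is continuous up to $r=0$. We normalize $x(0,0)=0$. The flow and its Lipschitz bounds now follow from \eqref{inv}.

The interface is the image of $r=s$. There $t=\tau(-u)$, $dx=u\,dt$ and $t_r=t_s=-\tau'/2$. Hence $\ddot x_v=-1/\tau'$, and
\[(c^2)_x=-\frac1{2\ell}\Big(\frac1{t_r}+\frac1{t_s}\Big)\longrightarrow\frac2{\ell\tau'}.\]

By \eqref{epd} and \eqref{inv},
\[tu_x=\frac\ell{\ell+1}\,\frac{t\,t_{rs}}{t_rt_s},\qquad t_{rs}=\int y(1-y)\tau''\,d\pi .\]
Let $\langle\cdot\rangle$ be the average with respect to $k^{\nu-1}d\pi$. The function $k$ is affine and positive in $y$, so $y(1-y)/k$ is concave in $y$. Jensen's inequality gives
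\[-\frac{t\,t_{rs}}{t_rt_s}\le\big((\delta-1)_++o(1)\big)\frac{\langle k\rangle\,\langle y(1-y)/k\rangle}{\langle y\rangle\langle1-y\rangle}\le(\delta-1)_++o(1)<\delta .\]
If $\tau=Kk^\nu$, the error terms are absent.
\end{proof}

For $\tau=Kk^\nu$ the inner flow is self-similar, with $\xi_v=-K^{-\delta}/a$. It is given by \eqref{param} with
\[T_\Sigma(z)=K\int_0^1(z+2y-1)^\nu\,d\pi,\qquad z\ge1.\]
Its $Q$-value is $Q_\Sigma(z)=\frac{1+z\bar y}{z+\bar y}$, where $\bar y=\langle2y-1\rangle\in(-1,1)$. Thus $Q_\Sigma$ is independent of $K$, and $Q_\Sigma<1$ for $z>1$. Also $Q_\Sigma(1+)=1$, by \eqref{param}.

\subsection{The outer flow}
\begin{lemma}\label{far}
There is a smooth profile on an interval $(\xi_e,\infty)$, with $Q>1$, that attains the data \eqref{data} and satisfies $r',s'=O(\xi^{\alpha-1})$ at infinity. It has the following properties.
\begin{itemize}
\item[(a)] If $\Ma\ge\ell$, then $\xi_e=0$ and $u'>0$. As $\xi\downarrow0$, $u\to0$ and $c$ decays as in Theorem \ref{thm1}(a).
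\item[(b)] If $\Ma_{cr}\le\Ma<\ell$, then $(z,Q)\to(1,1)$ as $\xi\downarrow\xi_e$. The derivatives $r',s'$ are bounded, and $u'\ge-\theta_1$.
\item[(c)] If $\Ma<\Ma_{cr}$, then $(z,Q)\to(z_f,1)$ as $\xi\downarrow\xi_e$, for some $z_f>1$.
\end{itemize}
In (b) and (c), $c$ has a finite positive limit at $\xi_e$.
\end{lemma}
\begin{proof}
Let $z_0=-\Ma/\ell$. If $z_0=\pm1$, the flow is a simple wave. It is parametrized by $x_0>0$ through
\[c=c_+x_0^\alpha,\qquad\xi=x_0\mp(\ell+1)c,\qquad Q=ax_0^\lambda/c_+\mp(a(\ell+1)-\ell).\]
We restrict to $Q>1$, where $d\xi/dx_0>0$. Together with \eqref{ode}, these formulas give (a) for $z_0=-1$ and (b) for $z_0=1$.

Otherwise take a solution of \eqref{geg} with $T(z_0)=0$. Choose it positive to the right of $z_0$ if $|z_0|<1$, and to the left if $|z_0|>1$. On that side $Q\to+\infty$ as $z\to z_0$, and $\xi\sim\text{const}\cdot T^{-a}$. So $c\,\xi^{-\alpha}$ has a positive limit, which we adjust to $c_+$ by scaling $T$. The bound on $r',s'$ at infinity follows from \eqref{ode}. By \eqref{ric}, $\xi$ decreases as $z$ moves away from $z_0$, as long as $Q>1$.

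Two consequences of \eqref{ric} will be used. First, $\dot Q=(\ell+1)/(1+z)$ when $Q=1$. Second,
\[P:=\frac{Q-1}{z-1}=1-\delta(1+z)\frac{\dot T}T\]
satisfies $r'=-\ell\delta/P$ and
\begin{equation}\label{P}
(z^2-1)\dot P=\ell+1+(2\nu+\ell z-1)P+\nu(z-1)P^2 .
\end{equation}

\emph{Case $z_0<-1$.} As $z$ decreases, $Q$ cannot come down to $1$, and $T$ increases by \eqref{param}. The solution therefore extends to $z=-\infty$. The subdominant behavior $T\propto|z|^\nu(1+O(z^{-2}))$ would give $Q\to0$, so $T\asymp|z|^{\nu+\ell}$. Hence $\xi\asymp u\asymp|z|^{-\ell\delta}$ and $c\asymp|z|^{-1-\ell\delta}$. By \eqref{ode}, $r',s'>0$. This gives (a).

\emph{Case $|z_0|<1$.} As $z$ increases, $Q$ again cannot come down to $1$, and $\dot T>0$. Thus $T(1-)>0$ and $Q\to1$ as $z\uparrow1$. By \eqref{ode}, $r'>0$ and $0>s'\ge-\ell\delta$, so $u'\ge-\ell\delta/2$. Here $P<0$, and \eqref{P} shows that $\dot P<0$ when $|P|$ is small. So $P$ stays away from $0$, and $r'$ is bounded. This gives (b).

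\emph{Case $z_0>1$.} Now $z$ decreases and $P$ starts at $+\infty$. While $P>0$ we have $\dot T/T<\nu/2$, so $T$ stays away from zero after leaving $z_0$. Either $P$ reaches $0$ at some $z_f>1$, which is (c), or $P>0$ on $(1,z_0)$ and $T(1+)>0$. If $2\nu+\ell\ge1$, then $(z^2-1)\dot P\ge\ell+1$ while $P>0$, and the first alternative holds.

Suppose $2\nu+\ell<1$, so that $\ell<1$. The function \eqref{Tcirc} is the solution of \eqref{geg} that is analytic at $z=1$. Its $P$-value satisfies
\[P^\circ(1)=\frac{\ell+1}{1-2\nu-\ell}>1.\]
The right side of \eqref{P} is positive for $0\le P\le1$ and $z\ge1$. Hence $P^\circ>1$, that is $\dot T^\circ<0$, for as long as $T^\circ>0$. Every nonzero solution of \eqref{geg} is unbounded at infinity, so $z^\circ$ exists.

If $z_0\le z^\circ$, comparison in \eqref{P} gives $P\ge P^\circ>1$ on $(1,z_0)$. Then $Q\ge z$, and $r',s'\in[-\ell\delta,0]$. This is (b).

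If $z_0>z^\circ$ and $P$ stayed positive, comparison would give $0<P<P^\circ$ on $(1,z^\circ)$. But $T$ is not a multiple of $T^\circ$, so it contains the Frobenius solution with exponent $\nu+\beta<1$. Then $\dot T/T$ is unbounded at $z=1$, a contradiction. So (c) holds.
\end{proof}

In case (a) we extend the profile by vacuum. In case (b) we attach the inner flow, choosing $K$ so that the values of $c$ agree at $z=1$. Then $u$ and $\xi$ agree as well. In both cases we obtain a continuous flow $\bar U$ that is locally Lipschitz where $\rho>0$ and $t>0$, and satisfies
\begin{equation}\label{rate}
t\bar u_x\ge-\theta_1 .
\end{equation}
It is an entropy solution because all entropies and fluxes vanish at the vacuum.

\section{Jump and entropy conditions}\label{jump}
\subsection{Jump relations}
Consider a discontinuity $x=h(t)$ with right state $U_R$, where $\rho_R>0$, and mass flux $j=\rho_R(\dot h-u_R)>0$. The Rankine--Hugoniot relations say that $j$, $jv+u$ and $ju-p$ do not jump. The function
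\[A(v)=\frac{p(v)-p_R}{v_R-v}\]
is strictly decreasing, with $A(v_R)=(\rho_Rc_R)^2$. For $j>\rho_Rc_R$ there is thus exactly one left state $\hat U\ne U_R$, given by
\[A(\hat v)=j^2,\qquad\hat u=u_R+j(v_R-\hat v).\]
As $j$ increases, $\hat v<v_R$ decreases and $\hat u$ increases. Also $j<\hat\rho\hat c$, so this is a Lax 2-shock. It dissipates energy at the rate
\[\cD(U_R,j)=\big[j(\tfrac12u^2+e)-pu\big]_{U_R}-\big[j(\tfrac12u^2+e)-pu\big]_{\hat U}.\]
Differentiating the jump relations in $j$, as in \cite{lax}, gives
\begin{equation}\label{Dj}
\partial_j\cD=\tfrac12(\hat u-u_R)^2+e(v_R|\hat v)>0 .
\end{equation}
This is increasing in $j$. Setting $\cD=0$ for $j\le\rho_Rc_R$ makes $\cD$ a convex $C^1$ function of $j\in\RR$. The same computation applies to every convex entropy. The $\eta_\Phi$ with convex $\Phi$ are convex \cite{lpt}, so the shock is admissible.

A profile satisfies $(\rho q)'=\kappa\rho$. Hence $m=\rho q/\kappa$ is its mass coordinate: the mass to the left of $x$ at time $t$ is $t^\kappa m(\xi)$. From now on we regard profiles as functions of $m$. The mass flux through a curve $\xi=\text{const}$ at $t=1$ is $j=\kappa m$. The two conservation laws take the form
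\begin{equation}\label{XY}
X:=\xi=\frac{jv+u}a,\qquad Y:=\frac{ju-p}b,\qquad\frac{dX}{dm}=v,\qquad\frac{dY}{dm}=u .
\end{equation}

\subsection{Discontinuous flow for $\Ma<\Ma_{cr}$}\label{shock}
Let $U_R(m)$, $m\ge m_f>0$, be the outer profile, with $m_f$ corresponding to $\xi_e$. Let $\hat U(m)$ be the left state belonging to $U_R(m)$ and $j=\kappa m$. Denote its coordinates by $\hat z$ and $\hat Q=j/(\hat\rho\hat c)$.

At $m_f$ we have $\hat U=U_R$, so $\hat z=z_f>1$ and $\hat Q=1>Q_\Sigma(\hat z)$. As $m\to\infty$, we have $Q_R\to\infty$ and $\hat v/v_R\to0$, so
\[\hat u=u_R+Q_Rc_R(1-\hat v/v_R)>0\quad\text{for large }m.\]
There is therefore a first $m$ with $\hat z=1$, and at that point $\hat Q<1=Q_\Sigma(1+)$. At some intermediate $m_s>m_f$ we must have $\hat z>1$ and $\hat Q=Q_\Sigma(\hat z)$. Choose $K$ so that the inner profile has sound speed $\hat c(m_s)$ at $z=\hat z(m_s)$. It then passes through $\hat U(m_s)$, at the same values of $\xi$ and $m$.

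Let $U_L(m)$, $m>0$, be the continuous profile with $\Ma=-\ell$ whose inner part is this one. Its inner part occupies $m\le m_c$, where $m_c>m_s$, and $r_L=0$ for $m\ge m_c$. We define
\[\bar U=U_L\quad(m<m_s),\qquad\bar U=U_R\quad(m>m_s).\]
This is an entropy solution. Its shock satisfies $a\xi_s=\hat c(\hat Q-\ell\hat z)$, which is negative if $\ell\ge1$. The existence part of Theorem \ref{thm1} is now proved.

The two profiles are ordered on their whole common domain. Put
\[\phi=X_R-X_L,\qquad\psi=Y_R-Y_L,\qquad d=u_L-u_R.\]
\begin{lemma}\label{order}
For all $m\ge m_f$ we have $v_R>v_L$ and $d>0$. Each of $\phi$, $-\psi$ and $v_L-\hat v$ has the sign of $m-m_s$. Moreover $\hat r(m)>0$ for $m\ge m_c$.
\end{lemma}
\begin{proof}
Let $V=v_R-v_L$. By \eqref{XY}, $\phi'=V$ and $\psi'=-d$. With $A=A(v_L)$, we also have $a\phi=jV-d$ and $b\psi=AV-jd$. Therefore
\begin{equation}\label{cone}
(j^2-A)V=ja\phi-b\psi,\qquad(j^2-A)d=Aa\phi-jb\psi .
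\end{equation}
At $m_s$ we have $\phi=\psi=0$ and $V,d>0$. Consider the maximal interval around $m_s$ on which $V,d>0$. On its closure, $\phi$ and $-\psi$ have the sign of $m-m_s$, and so do both right sides in \eqref{cone}. Hence neither $V$ nor $d$ can vanish at an endpoint, and the interval is all of $[m_f,\infty)$. It also follows that $j^2-A=A(\hat v)-A(v_L)$ has the sign of $m-m_s$, and hence so does $v_L-\hat v$.

Finally, the jump relations give
\begin{equation}\label{du}
\hat u-u_L=a\phi+j(v_L-\hat v).
\end{equation}
For $m\ge m_c$ we thus have $\hat u>u_L$ and $\hat c>c_L$, so that $\hat r>r_L=0$.
\end{proof}

\section{Relative energy}\label{energy}
In this section $U$ is an entropy solution whose data vanish for $x<0$ and satisfy $|u_0|+\ell c_0\le K_0|x|^\alpha$.

\subsection{A priori bounds}
\begin{lemma}\label{bounds}
There are $C$ and $L$, depending only on $K_0,\gamma,\lambda$, such that
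\begin{equation}\label{apriori}
|u|+c\le C(|x|^\alpha+t^\delta),\qquad\rho=0\quad\text{for }x<-Lt^a.
\end{equation}
If $r_0\le0$, then $r\le0$.
\end{lemma}
\begin{proof}
For $\Phi\ge0$ we have $|f_\Phi|\le(|u|+c)\eta_\Phi$. So if $\eta_\Phi$ vanishes initially on an interval, it vanishes on any region over that interval whose sides move inward at speed at least $|u|+c$. For $\Phi(k)=(|k|-k_1)_+$, this propagates the bound $|u|+\ell c\le k_1$.

Fix $t$, and let $S(R)$ be the essential supremum of $|u|+c$ on $[0,t]\times[-R,R]$. Using sides with speed $C(1+|x|)$, we first get $S(R)=O(R^\alpha)$ as $R\to\infty$. In particular $tS(R)\le R/2$ for large $R$. Whenever this inequality holds,
\[S(R/2)\le K_1R^\alpha,\qquad K_1=K_0\max(1,1/\ell).\]
The inequality then holds for $R/2$ as well, provided $R^\lambda\ge4K_1t$. Repeated halving gives $S(R)\le K_1(2R)^\alpha$ for all $R\ge(4K_1t)^a$. This is the first bound. The remaining claims follow by taking $\Phi=1$ and $\Phi(k)=k_+$.
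\end{proof}
The mass function $M(t,x)=\int_{-\infty}^x\rho$ is therefore locally Lipschitz, with $M_x=\rho$ and $M_t=-\rho u$.

We recall the usual relative energy inequality \cite{da,dp}. Let $\tilde U$ be a Lipschitz solution with $\tilde\rho>0$, and set
\[\eta=\tfrac12\rho(u-\tilde u)^2+\frac{p-\tilde p-\tilde c^2(\rho-\tilde\rho)}{\gamma-1},\qquad f=u\eta+(u-\tilde u)(p-\tilde p).\]
Then
\begin{equation}\label{std}
\eta_t+f_x\le C|\tilde u_x|\eta,\qquad|f|\le C(|u|+c+|\tilde u|+\tilde c)\eta .
\end{equation}
For the second bound, use $\tilde p\le C\eta$ when $\rho\le\tilde\rho/2$, and $|p-\tilde p|^2\le C(c^2+\tilde c^2)\rho\eta$ otherwise. Taylor expansion also gives
\begin{equation}\label{sharp}
f\le(\tilde u+\tilde c+o(1))\,\eta\qquad\text{as }U\to\tilde U.
\end{equation}

Suppose that $\tilde U$ has the same data as $U$ and satisfies the first bound in \eqref{apriori}. Suppose also that it is locally Lipschitz, with $\tilde\rho>0$, up to $t=0$ in a region $x>L_0t^a$. Apply \eqref{std} on a trapezoid with base $[x/2,3x/2]$ and sides of speed $Cx^\alpha$. After increasing $L$, we obtain
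\begin{equation}\label{outside}
U=\tilde U,\qquad M=\tilde M\qquad\text{for }x>Lt^a .
\end{equation}
The equality of the masses follows by integrating $M_t=-\rho u$ from $t=0$.

\subsection{Comparison at equal mass}
Let $\tilde U$ now be a continuous flow with vacuum exactly to the left of an interface. Assume it is locally Lipschitz in the gas for $t>0$. Write its position $\tilde X$ and its state as functions of $(t,m)$, $m\ge0$, so that
\[\tilde X_t=\tilde u,\qquad\tilde X_m=\tilde v,\qquad\tilde u_t=-\tilde p_m.\]
We evaluate all these functions at $m=M(t,x)$. For constants $\theta,\omega>0$ put
\[\phi=x-\tilde X,\qquad w=u-\tilde u+\frac{\theta\phi}t,\qquad
I=\frac{p+(\gamma-1)\tilde p-\rho\tilde c^2}{\gamma-1},\]
\[\cE=\tfrac12\rho w^2+I+\frac{\omega\rho\phi^2}{2t^2},\qquad\mathcal F=u\cE+w(p-\tilde p).\]
Here $I=\rho\,e(v|\tilde v)$ if $\rho,M>0$, and $I=\tilde p$ in the vacuum. Thus $\cE\ge0$. If $\cE=0$ a.e.\ on a half-line $x<x_0$ at some time, then $\rho>0$, $x=\tilde X$ and $u=\tilde u$ a.e.\ on its part where $M>0$. Hence $U=\tilde U$ on that half-line.

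\begin{lemma}\label{rel}
Suppose $t\tilde u_x\ge-\theta$ for $m<m_*(t)$, where $m_*$ is continuous and positive. Then, on $\{t>0,\ M<m_*(t)\}$,
\begin{equation}\label{relineq}
t(\cE_t+\mathcal F_x)\le\theta\rho w^2+(\gamma-1)\theta I+(\omega-\theta^2-\theta)\frac{\rho w\phi}t-\omega(\theta+1)\frac{\rho\phi^2}{t^2}.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] if $\omega=\theta(\theta+1)$, the right side is at most $\max(2,\gamma-1)\theta\,\cE$;
\item[(ii)] if $\theta=\theta_0$ and $\omega=a^2-\theta_0^2$, it is at most $(n-\eps_0)\cE$ for some $\eps_0>0$.
\end{itemize}
\end{lemma}
\begin{proof}
First evaluate the reference flow at $M+\eps$ instead of $M$. All coefficients below are then locally Lipschitz, and by Fubini's theorem the chain rule applies a.e.\ for a.e.\ $\eps>0$. The quantities in \eqref{relineq} are continuous up to $m=0$, so we may let $\eps\downarrow0$ at the end.

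With $A_1=w-u$ and $A_0=\frac12A_1^2+\frac{\omega\phi^2}{2t^2}-\gamma\tilde e$, we have
\begin{align*}
\cE&=\rho(\tfrac12u^2+e)+A_1\rho u+A_0\rho+\tilde p,\\
\mathcal F&=\rho u(\tfrac12u^2+e)+pu+A_1(\rho u^2+p)+A_0\rho u-A_1\tilde p .
\end{align*}
Let $D=\partial_t+u\partial_x$. The energy inequality and \eqref{euler} give
\[\cE_t+\mathcal F_x\le\rho u\,DA_1+p\,\partial_xA_1+\rho\,DA_0+\partial_t[\tilde p(t,M)]-\partial_x[A_1\tilde p(t,M)].\]
We have $DM=0$, $D\phi=w-\theta\phi/t$ and $\phi_x=1-\rho\tilde v$. At fixed $m$, the reference flow satisfies
\[\tilde u_m=\tilde v\tilde u_x,\qquad\tilde p_t=-\gamma\tilde p\tilde u_x,\qquad\tilde e_t=-\tilde p\tilde v\tilde u_x.\]
Substitution shows that the right side above equals
\[-\tilde u_x\Pi+\frac\theta t(p-\tilde p)(1-\rho\tilde v)+\frac\rho t\Big(\theta w^2+(\omega-\theta^2-\theta)\frac{w\phi}t-\omega(\theta+1)\frac{\phi^2}{t^2}\Big),\]
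where $\Pi=\rho\tilde v(p-\tilde p)+\gamma\tilde p(1-\rho\tilde v)$. Convexity of $p(v)$ gives $\Pi\ge0$. Also
\[\Pi+(p-\tilde p)(1-\rho\tilde v)=(\gamma-1)I.\]
This proves \eqref{relineq}, and (i) follows.

For (ii), note that $(\gamma-1)\theta_0<2\delta<n$ and $2\theta_0<n$. It remains to check the discriminant condition
\[(\omega-\theta^2-\theta)^2<\omega(n-2\theta)(n+2\theta+2).\]
The left side is at most $a^4$, since $\omega$ and $\theta^2+\theta$ both lie in $(0,a^2)$. On the right,
\[\omega\ge a\big(1+\tfrac\delta{\ell+1}\big),\qquad n-2\theta\ge1+(\ell+1)\delta,\qquad n+2\theta+2>a.\]
Since $(1+\frac\delta{\ell+1})(1+(\ell+1)\delta)\ge a^2$, the right side exceeds $a^4$.
\end{proof}

\section{Resolution of the uniqueness problem}\label{unique}
\subsection{Continuous flow for $\Ma\ge\Ma_{cr}$}
\begin{proposition}\label{ws}
Let $U$ be as in Section \ref{energy}. Let $\tilde U$ be a reference flow as in Lemma \ref{rel} that satisfies \eqref{apriori} and \eqref{outside}. If $t\tilde u_x\ge-\theta$, where $N:=\max(2,\gamma-1)\theta<n$, then $U=\tilde U$.
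\end{proposition}
\begin{proof}
Take $\omega=\theta(\theta+1)$. Both $\cE$ and $\mathcal F$ vanish for $|x|>Lt^a$. For $|x|\le Lt^a$, the two flows have the same total mass, so $|\tilde X(t,M)|\le Lt^a$. Hence \eqref{apriori} gives $E(t):=\int\cE\,dx\le Ct^n$. By Lemma \ref{rel}(i), $t^{-N}E$ is nonincreasing. It tends to zero as $t\downarrow0$, so $E=0$.
\end{proof}
By \eqref{margin} and \eqref{rate}, this proves Theorem \ref{thm2}(i). The argument uses only a neighborhood of the region $|x|\le Lt^a$.

\subsection{The energy flux at a displaced shock}
Let $\Ma<\Ma_{cr}$, and use the notation of Section \ref{shock}. Fix $\theta=\theta_0$ and $\omega=a^2-\theta^2$. For $m\ge m_f$ and $j\in\RR$ define
\[\cB(m,j)=j\big(\tfrac12w_R^2+e(v_R|v_L)+\tfrac\omega2\phi^2\big)-w_R(p_R-p_L)-\cD(U_R,j),\qquad w_R=\theta\phi-d .\]
This function is concave and $C^1$ in $j$. Set
\[\cB_0(m)=\cB(m,\kappa m),\qquad W(m)=-\int_{m_s}^m(\partial_j\cB)(m',\kappa m')\,dm' .\]

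\begin{lemma}\label{flux}
The functions $\cB_0$ and $W$ vanish at $m_s$. For $m\ne m_s$ we have $\cB_0<0<W$. For all $m\ge m_f$ and $j\in\RR$,
\begin{equation}\label{tangent}
\cB(m,j)+W'(m)(j-\kappa m)\le\cB_0(m).
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{tangent} follows from concavity. Now let $j=\kappa m$. As a function of the state $U_R$, with $\phi$ and $U_L$ held fixed, $\cB+\cD$ is $j(\frac12u^2+e)-pu$ plus an affine function of $jv+u$ and $ju-p$. By the jump relations and the definition of $\cD$,
\[\cB_0=j\big(\tfrac12\hat w^2+e(\hat v|v_L)+\tfrac\omega2\phi^2\big)-\hat w\,\Delta p .\]
Here $\Delta$ denotes the value at $\hat U$ minus the value at $U_L$, and $\hat w=\Delta u+\theta\phi$. By \eqref{XY}, $\Delta u+j\Delta v=a\phi$ and $j\Delta u-\Delta p=b\psi$. Thus
\[\hat w=(a+\theta)\phi-j\Delta v,\qquad-\Delta p=b\psi-ja\phi+j^2\Delta v.\]
Substitute these and use $e(\hat v|v_L)+\Delta v\,\Delta p=-e(v_L|\hat v)$. The coefficient of $\phi^2$ is $\frac j2(\theta^2+\omega-a^2)=0$, and we are left with
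\[\cB_0=(a+\theta)b\,\phi\psi-j\int_{\hat v}^{v_L}\big(\hat p-p(v)-j^2(v-\hat v)\big)\,dv .\]
The integrand is nonnegative on $[\hat v,v_R]$ and nonpositive for $v<\hat v$. Since $v_L<v_R$, the integral is nonnegative. By Lemma \ref{order}, $\phi\psi<0$ for $m\ne m_s$. This gives the claims about $\cB_0$.

By \eqref{Dj} and the choice of $\omega$,
\[W'=\tfrac12\big[(\hat u-u_R)^2-(d+a\phi)^2\big]+(a+\theta)d\phi+\big[e(v_R|\hat v)-e(v_R|v_L)\big].\]
By \eqref{du}, $0\le\hat u-u_R=d+a\phi+j(v_L-\hat v)$. Also $v\mapsto e(v_R|v)$ is decreasing for $v\le v_R$. Lemma \ref{order} now shows that all three terms have the sign of $m-m_s$. Hence $W>0$ for $m\ne m_s$.
\end{proof}
As $m\downarrow m_f$, we have $\cD(U_R(m),\kappa m)\to0$, while $\cB_0(m_f)<0$. We can therefore fix $m_0\in(m_f,m_s)$ with
\begin{equation}\label{barrier}
\cD(U_R(m_0),\kappa m_0)\le-\tfrac12\cB_0(m_0).
\end{equation}
Let $\xi_0=X_R(m_0)$.

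\subsection{Discontinuous flow: proof of Theorem \ref{thm2}(ii)}
Fix a finite $t_1<t_*$. We write $U_R,U_L$ also for the flows with these profiles.

\emph{Step 1: the front.} Let $\eta,f$ be as in \eqref{std}, with $\tilde U=U_R$, in the region $x>\xi_0t^a$. By \eqref{outside}, $\eta=0$ for $x>Lt^a$, and we may take $L>\xi_0$. Choose $\Lambda$ so that $|f|\le\Lambda\eta$ for $t<t_1$ and both curves $\xi_0t^a$, $Lt^a$ are $\Lambda$-Lipschitz on $[0,t_1]$.

Consider all $\Lambda$-Lipschitz curves between these two such that $U=U_R$ a.e.\ to their right. The family is nonempty and closed under minima and uniform limits. It therefore has a least element $h$. Let $U_-(t)$ be the left trace of $U$ on $h$. We claim that, for a.e.\ $t$,
\begin{equation}\label{claim}
h(t)>\xi_0t^a\ \text{ and }\ U_-=U_R\quad\Longrightarrow\quad\dot h\le u_R+c_R .
\end{equation}

Let $\Lambda_\eps(t)$ be the least number in $[-\Lambda,\Lambda]$ such that $f\le\Lambda_\eps\eta$ for a.e.\ $x>\xi_0t^a$ with $|x-h(t)|<\eps$. Suppose $h(t_0)>\xi_0t_0^a$. Define a curve $g$ by setting $g=h$ up to time $t_0$, $\dot g=\Lambda_\eps$ on a short interval after $t_0$, and $\dot g=\Lambda$ afterwards. If the interval is short enough, then $|g-h|<\eps/2$ on it and $g\ge\xi_0t^a$ throughout.

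Integrating \eqref{std} to the right of $g$ and using Gronwall's inequality gives $\eta=0$ there. So $\min(g,h)$ belongs to the family, and $h\le g$. It follows that $\dot h\le\Lambda_\eps$ a.e.\ on $\{h>\xi_0t^a\}$. Letting $\eps\downarrow0$ and using \eqref{sharp} proves \eqref{claim}.

Now define
\[\mu(t)=t^{-\kappa}M(t,h(t)),\qquad J=t^{1-\kappa}\rho_R(\dot h-u_R),\qquad\text{so that}\quad t\dot\mu=J-\kappa\mu .\]
The function $\mu$ is bounded, and $\mu\ge m_0$. By \eqref{claim} and the jump relations, at a.e.\ time with $\mu>m_0$ one of the following holds:
\begin{itemize}
\item $J\le(\rho_Rc_R)(\mu)$;
\item $U_-$ is, after scaling, the left state of the 2-shock with right state $U_R(\mu)$ and mass flux $J$.
\end{itemize}
The energy dissipation on $h$ is nonnegative. So in both cases it is at least $t^{n-1}\cD(U_R(\mu),J)$.

\emph{Step 2: the front stays in the inner region of $U_L$.} Since $\Ma<-\ell$, Lemma \ref{bounds} gives $r\le0$. Suppose $\mu\ge m_c$. In the first alternative, $J\le(\rho_Rc_R)(\mu)<\kappa\mu$. In the second, the $r$-value of the left state is increasing in $J$, and by Lemma \ref{order} it is positive for $J=\kappa\mu$. So again $J<\kappa\mu$.

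By continuity and compactness there is $\eps>0$ such that $t\dot\mu\le-\eps$ a.e.\ on $\{\mu>m_c-\eps\}$. If this set contained a time $t_0$, then $\mu(t)\ge\mu(t_0)+\eps\log(t_0/t)$ for all $t<t_0$. This contradicts the boundedness of $\mu$. Hence $\mu\le m_c-\eps$.

\emph{Step 3: a Lyapunov function.} By Step 2 and Lemma \ref{inner}, we may apply Lemma \ref{rel}(ii) with $\tilde U=U_L$ to the left of $h$. Let
\[E(t)=\int_{-\infty}^{h(t)}\cE\,dx.\]
By \eqref{apriori}, $E\le Ct^n$. In the sense of distributions,
\[\dot E\le\frac{n-\eps_0}tE+(\dot h\,\cE-\mathcal F)\big|_{U_-}.\]
The pair $(\cE,\mathcal F)$ differs from the energy and its flux by a combination of the conserved quantities and their fluxes. The coefficients are continuous across $h$. The boundary term therefore equals its value at $U_R$ minus the energy dissipation on $h$. Its value at $U_R$ is $t^{n-1}\big(\cB(\mu,J)+\cD(U_R(\mu),J)\big)$.

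On $\{\mu>m_0\}$, Step 1 and \eqref{tangent} bound the boundary term by
\[t^{n-1}\cB(\mu,J)\le t^{n-1}\big(\cB_0(\mu)-tW'(\mu)\dot\mu\big).\]
On $\{\mu=m_0\}$ we have $\dot\mu=0$ and $J=\kappa m_0$ a.e. There \eqref{barrier} bounds it by $\frac12t^{n-1}\cB_0(m_0)$. Thus the bounded nonnegative function $\mathcal L=t^{-n}E+W(\mu)$ satisfies
\[t\dot{\mathcal L}\le-\eps_0t^{-n}E+\tfrac12\cB_0(\mu)\le0 .\]
Consequently
\[\int_0^{t_1}\big(t^{-n}E+|\cB_0(\mu)|\big)\frac{dt}t<\infty.\]
The function $\cB_0$ is continuous and vanishes only at $m_s$. So the essential lower limit of $\mathcal L$ as $t\downarrow0$ is zero. Since $\mathcal L$ is nonincreasing and nonnegative, it vanishes a.e. Hence $\mu=m_s$ and $E=0$, which means $U=\bar U$. \qed

\subsection{Self-similar solutions}
To complete the proof of Theorem \ref{thm1}, we show that every self-similar entropy solution has left traces. It suffices to show that its profile has essential left limits everywhere.

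By \eqref{euler}, the functions $j=\rho(a\xi-u)$ and $ju-p$ are locally Lipschitz in $\xi$, and $j=\kappa M(1,\cdot)$. By the energy inequality, $j(\frac12u^2+e)-pu$ is locally of bounded variation. If $j(\xi)=0$, there is vacuum to the left of $\xi$.

Where $j>0$, the continuous function $j^2v+p(v)=ja\xi-(ju-p)$ restricts the state to two branches. These are continuous in $\xi$ and may coincide. Where they differ, their energy fluxes differ by $\cD>0$. Since the energy flux has one-sided limits, so does the state. Theorem \ref{thm2} now gives uniqueness. \qed

\section{General data}\label{general}
\subsection{Proof of Theorem \ref{thm3}(i)}
The rescaled data satisfy $|u_0|+\ell c_0\le K_0|x|^\alpha$ with a common $K_0$, and they converge to \eqref{data}. By Lemma \ref{bounds}, the rescaled solutions satisfy \eqref{apriori} uniformly. They are therefore precompact in $L^1_{\rm loc}$, by the result quoted in Section \ref{setup}. Every limit is an entropy solution with data \eqref{data}, and equals $\bar U$ by Theorem \ref{thm2}(i). \qed

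\subsection{Proof of Theorem \ref{thm3}(ii)}
We construct a flow $\tilde U$ with the stated properties and then show that $U=\tilde U$.

\emph{Step 1: the region $r\ge0$.} Since $|\Ma|<\ell$, we have $r_0'>0>s_0'$ for small $x>0$. Let $x_-(r)$ and $x_+(s)$ be the inverse functions of $r_0$ and $s_0$. On the initial curve in the $(r,s)$-plane we prescribe $t=0$ and \eqref{inv}. For small $r\ge0>s$ with $x_-(r)\le x_+(s)$, Riemann's formula solves this Cauchy problem for \eqref{epd}:
\begin{equation}\label{riemann}
t(r,s)=\frac\ell{(r-s)^\beta}\int_{x_-(r)}^{x_+(s)}(r_0-s_0)^{\beta-1}\,{}_2F_1(\beta,1-\beta;1;\zeta)\,dx,\qquad
\zeta=\frac{(r_0-r)(s_0-s)}{(r_0-s_0)(r-s)}.
\end{equation}
Here $0\le\zeta\le r_0/(r_0-s_0)$, which stays away from $1$.

The function $\eps^{-\nu}t(\eps r,\eps s)$ is given by the same formula, with the data $\eps^{-1}(r_0,s_0)(\eps^{1/\alpha}x)$. At $s=-1$, the integrand and each of its $s$-derivatives are bounded by $Cx^{\alpha(\beta-1)}$. This bound is integrable because $\beta>\frac12$. By \eqref{conormal}, the rescaled inverse functions $x_+$ converge with all derivatives near $s=-1$. Dominated convergence gives, uniformly in $r$,
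\begin{equation}\label{close}
\partial_s^i(t-\bar t)=o(|s|^{\nu-i})\qquad(s\uparrow0,\ i\ge0).
\end{equation}
Here $\bar t=(\ell c)^\nu T(z)$ is the hodograph of the outer flow of $\bar U$, extended slightly past $z_0$ if necessary.

By \eqref{ode} and \eqref{inv},
\[\bar t_s=-\frac{\bar t\,(Q+1)}{2\ell\delta c\,(1+z)}.\]
On $s=-1$ this is continuous and negative for $z_0\le z\le1$, endpoints included. So \eqref{close} and the bound $s'\ge-\ell\delta$ from the proof of Lemma \ref{far} give
\[t_s\asymp-|s|^{\nu-1},\qquad ts_x\ge-\ell\delta-o(1).\]
Next, \eqref{epd} implies
\[\big((r-s)^\beta t_r\big)_s=-\beta(r-s)^{\beta-1}t_s>0 .\]
Since $t_r<0$ on the initial curve, $t_r$ is negative. It is also locally bounded away from zero up to $r=0$. Hence $r_x>0$ is locally bounded, and $tu_x\ge-\ell\delta/2-o(1)$.

\emph{Step 2: the region $r\le0$.} We choose $\tau$ so that \eqref{poisson} agrees with \eqref{riemann} on $r=0$. This is the Abel equation
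\[\sigma^{2\beta-1}t(0,-\sigma)=\text{const}\cdot\int_0^\sigma(\sigma-k)^{\beta-1}k^{\beta-1}\tau(k)\,dk .\]
For an integer $N>\beta$, its solution is
\[\tau(k)=\text{const}\cdot k^{1-\beta}\frac{d^N}{dk^N}\Big[k^{N+\beta-1}\int_0^1(1-y)^{N-\beta-1}y^{2\beta-1}\,t(0,-ky)\,dy\Big].\]
The same formula applied to $\bar t$ gives $Kk^\nu$, with the constant $K$ of $\bar U$. By linearity and \eqref{close},
\[\tau^{(i)}=(Kk^\nu)^{(i)}+o(k^{\nu-i})\qquad\text{for every }i\ge0.\]
Lemma \ref{inner} therefore applies. It gives the physical singularity and
\[\ddot x_v=-\frac1{\tau'(\tau^{-1}(t))}\sim a\delta\xi_vt^{a-2}.\]

\emph{Step 3: conclusion.} The two functions $t(r,s)$ agree on $r=0$. By \eqref{epd}, so do the functions $x(r,s)$, normalized to vanish at the origin. On the initial curve, $x(r,s)$ equals the initial position. Since $t_r,t_s<0$ in both regions, we obtain a continuous flow $\tilde U$ on a set $\{0\le t<t_1,\ x<x_1\}$. It has the given data and is locally Lipschitz in the gas.

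It also satisfies \eqref{apriori}. Indeed, $|\tilde u|+\tilde c\le C|s|$ and $x=x_+(s)+O(|s|t)$, where $x_+(s)\asymp|s|^{1/\alpha}$. These relations give $|s|\le C(|x|^\alpha+t^\delta)$. The left interface satisfies $x_v\sim\xi_vt^a$.

After decreasing $t_1$ and $x_1$, we have \eqref{outside} in this set. We also have $t\tilde u_x\ge-\theta$ with $\theta$ as close to $\theta_1$ as we wish. By \eqref{margin}, Proposition \ref{ws} applies and gives $U=\tilde U$. The constants $t_1,x_1$ depend only on the data and on $\gamma,\lambda$. \qed

\end{document}
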